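# Relative equilibria of the two-body problem on real, complex, quaternionic and octonionic hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arathoon classified the relative equilibria of two attracting bodies in real hyperbolic 3-space. We classify them explicitly on every rank-one symmetric space of noncompact type, for all masses and all attractive potentials. New families with up to four parameters appear. Parabolic relative equilibria, which are impossible in constant curvature, exist at every separation on all the other spaces. On real hyperbolic space we give a necessary and sufficient condition for Lyapunov stability for every analytic attractive potential, including the degenerate cases. On every space, under a mild condition on the collision singularity, we find stable families of the maximal dimension.

## 1. Introduction and results

Let $X=\mathbb FH^n$, where $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$, $n\ge2$, and $n=2$ if $\mathbb F=\mathbb O$. The sectional curvature is $-1$ if $\mathbb F=\mathbb R$ and fills $[-4,-1]$ otherwise. Up to scale these are all the non-flat noncompact two-point homogeneous spaces. Let $G$ be the full isometry group.

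Two bodies with masses $m_1,m_2>0$, positions $q_1\ne q_2$ and velocities $v_1,v_2$ have energy
$$H=\tfrac12m_1|v_1|^2+\tfrac12m_2|v_2|^2+V(\psi),\qquad \psi=d(q_1,q_2).$$
Throughout, $V$ is smooth and $V'>0$.

A *relative equilibrium* (RE) is a solution given by the flow of a Killing field $\xi$. It is *elliptic* if $\xi$ has a zero, *loxodromic* if $\xi$ translates a geodesic, and *parabolic* otherwise. Equivalently, the motion is bounded, has positive escape rate, or is unbounded with zero escape rate. Two states are *congruent* if they differ by an element of $G$. A RE is *stable* if it is a Lyapunov stable equilibrium in phase space modulo $G$. Perturbations may change the momentum.

### Previous results

On $\mathbb RH^2$ there are two RE at each separation, up to symmetry, and none is parabolic. Their classification and gravitational stability are in [2, 3, 4].

The best previous result is Arathoon's [1]. On $\mathbb RH^3$, the RE of an attractive potential are classified by the separation and a phase $\theta$, and none is parabolic. For $V=-m_1m_2\coth\psi$ he gives a function $\Gamma(\theta,\psi)$ such that the RE is stable if $\Gamma<0$ and unstable if $\Gamma>0$. That theorem does not cover $\Gamma=0$.

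The $N$-body results of [5, 6] also concern constant curvature. Shchepetilov [7] expressed the two-body Hamiltonian on all two-point homogeneous spaces in invariant form. I know of no previous classification of RE on those of nonconstant curvature.

### Notation

Let $\gamma$ be the unit-speed geodesic with $\gamma(0)=q_1$ and $\gamma(\psi)=q_2$, and let $e=\gamma'$. Parallel transport identifies the tangent spaces along $\gamma$ with
$$\mathfrak p=\mathbb Re\oplus\mathfrak v\oplus\mathfrak z,\qquad \mathfrak v\cong\mathbb F^{n-1},\quad \mathfrak z\cong\operatorname{Im}\mathbb F .$$
A plane spanned by $e$ and a vector of $\mathfrak v$ has curvature $-1$; for a vector of $\mathfrak z$ the curvature is $-4$. Multiplication by $z\in\mathfrak z$ is a skew operator $J_z$ on $\mathfrak v$ with $J_z^2=-|z|^2$. For $u,u'\in\mathfrak v$ define $[u,u']\in\mathfrak z$ by $\langle[u,u'],z\rangle=\langle J_zu,u'\rangle$.

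Write $v_i=a_ie+u_i+z_i$ and put
$$C=\cosh\psi,\quad S=\sinh\psi,\quad D=2C-1/C,\quad k_i=SV'(\psi)/m_i,$$
$$g_i=|u_i|^2,\quad g=\langle u_1,u_2\rangle,\quad \Delta_u=g_1g_2-g^2,$$
$$\zeta_i=|z_i|^2,\quad \zeta=\langle z_1,z_2\rangle,\quad \Delta_z=\zeta_1\zeta_2-\zeta^2,$$
$$\beta=[u_1,u_2],\quad \omega(z,z')=\tfrac12\langle(J_zJ_{z'}-J_{z'}J_z)u_1,u_2\rangle,\quad \eta=\omega(z_1,z_2),$$
$$Y=(g_2-Dg)z_1+(g_1-Dg)z_2 .$$

### New results

**Theorem 1 (criterion).** A state is a RE if and only if, for $i=1,2$:

- (a) $a_i=0$;
- (b) $Cg_i-g+D\zeta_i-\zeta/C=k_i$;
- (c) $\langle\beta,z_i\rangle=0$;
- (d) $\langle Y,z_i\rangle=|\beta|^2+2C\eta$.

These equations can be solved completely. Given $\zeta_1,\zeta_2,\zeta,g$ and a real number $h$, put
$$K_i=k_i-D\zeta_i+\frac{\zeta}{C},\qquad g_i=\frac{K_i+g}{C},\qquad \mathcal G=\begin{pmatrix}g_1&g+\mathrm ih\\ g-\mathrm ih&g_2\end{pmatrix}.$$

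**Theorem 2 (classification).** The congruence classes of RE with separation $\psi$ correspond bijectively to the admissible data in the following four families.

**I** (all $\mathbb F$). Here $z_1=z_2=0$, $h=0$, and $g$ is free.

**II** ($\mathbb F\neq\mathbb R$). Here $z_i=x_i\varepsilon$ for a unit vector $\varepsilon$, with $(x_1,x_2)\ne0$ taken up to a common sign. Moreover $h=0$ and
$$2S^2(x_1+x_2)\,g=x_2K_1+x_1K_2 .$$
This determines $g$ unless $x_1=-x_2$. That case requires $m_1=m_2$ and leaves $g$ free.

**III** ($\mathbb F=\mathbb H,\mathbb O$). Here $z_1=z_2\ne0$, the parameters are $\zeta_1$ and $g$, and $h>0$ satisfies $h^2=\zeta_1(g_1+g_2-2Dg)$.

**IV** ($\mathbb F=\mathbb H,\mathbb O$). Here $z_1,z_2$ are independent. The data are their Gram matrix and real numbers $\tau,\sigma$, with
$$(C\tau+D)(\zeta_1-\zeta_2)=k_1-k_2,\qquad 2S^2g=K_1-C\tau(\zeta_1-\zeta),\qquad h=\sigma\sqrt{\Delta_z},$$
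$$\tau=\sigma^2+2C\sigma\quad(\mathbb F=\mathbb H),\qquad\qquad \tau=\Delta_u/\Delta_z+2C\sigma\quad(\mathbb F=\mathbb O).$$

Data are *admissible* if $\mathcal G$ is positive semidefinite and, when $n=2$, singular. The one exception is family IV on $\mathbb OH^2$, where singularity is not required. In families I–III one has $h=|\beta|$, and in IV one has $h=\eta/\sqrt{\Delta_z}$.

For all masses and every $\psi$, these classes form a semialgebraic set of dimension $r-1$, where $r$ is as follows.

| | $\mathbb R$ | $\mathbb C$ | $\mathbb H$ | $\mathbb O$ |
|---|---|---|---|---|
| $n=2$ | 1 | 2 | 3 | 4 |
| $n\ge3$ | 2 | 3 | 4 | – |

Arathoon's classification is family I on $\mathbb RH^3$. His circle of phases becomes an interval because $G$ contains reflections.

**Theorem 3 (parabolic RE).** If $\mathbb F\ne\mathbb R$, a parabolic RE exists for all masses, every attractive potential and every separation.

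For the next result put
$$m=m_1+m_2,\quad R=\sqrt{m_1^2+m_2^2+2m_1m_2\cosh2\psi},\quad A=\frac{R+m}2,\quad B=\frac{R-m}2,\quad \kappa=\frac mR .$$
A RE on $\mathbb RH^n$ is a screw motion with translation speed $\Omega\cos\theta$ and angular speed $\Omega\sin\theta$, where $\theta\in[0,\pi/2]$ (see §6). If its separation is $\psi_0$, define
$$U(\psi)=V(\psi)+\frac{V'(\psi_0)}{A'(\psi_0)}\left(\frac{A(\psi_0)^2\cos^2\theta}{A(\psi)}+\frac{B(\psi_0)^2\sin^2\theta}{B(\psi)}\right).$$

**Theorem 4 (sharp stability criterion).** Let $X=\mathbb RH^n$ and let $V$ be real-analytic. The RE is stable if and only if $\psi_0$ is a strict local minimum of $U$. The same holds for smooth $V$ if some derivative of $U$ of positive order is nonzero at $\psi_0$. At $\psi_0$ we have $U'=0$ and
$$\frac{U''}{V'}=\frac{V''}{V'}-\tanh\psi_0+(2-\kappa^2-2\kappa\cos2\theta)\coth\psi_0 .\tag{1}$$
For $V=-m_1m_2\coth\psi$, the RE is stable if and only if
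$$\tanh^2\psi_0+\kappa^2+2\kappa\cos2\theta<0.\tag{2}$$

Arathoon's $\Gamma$ is $\frac12e^{\psi_0}R^2$ times the left side of (2). So the RE on his curve $\Gamma=0$ are all unstable.

**Theorem 5 (stable families).** Suppose $\liminf_{\psi\to0}\psi^2V(\psi)\ge0$, as holds for $V=-m_1m_2\coth\psi$. For every $X$ and all masses, the $r$-dimensional set of congruence classes of RE contains an $r$-dimensional manifold of stable RE.

For $\mathbb F\ne\mathbb R$ we do not decide the stability of each individual RE.

## 2. Killing fields along a geodesic

We use two standard facts about rank-one spaces; see [8, Chapter 4] and [9].

**(F1)** The Iwasawa group with Lie algebra $\mathfrak a\oplus\mathfrak n$, where $\mathfrak a=\mathbb Re$ and $\mathfrak n=\mathfrak v\oplus\mathfrak z$, acts simply transitively on $X$. For $w\in\mathfrak v$ and $y\in\mathfrak z$, the Levi-Civita connection on its left-invariant fields is $\nabla_{w+y}=-\Lambda_{w,y}$, where
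$$\Lambda_{w,y}(ae+u+z)=-\big(\langle w,u\rangle+2\langle y,z\rangle\big)e+\big(aw+J_yu+J_zw\big)+\big(2ay-[w,u]\big).$$
This is the Damek–Ricci connection formula, rescaled to our curvature.

**(F2)** The group $M$ of isometries fixing $\gamma$ pointwise consists of the orthogonal maps $\phi$ of $\mathfrak v\oplus\mathfrak z$ that preserve the summands and satisfy $\phi J_z\phi^{-1}=J_{\phi z}$. It is $O(n-1)$, $U(n-1)\rtimes\mathbb Z_2$, $Sp(n-1)Sp(1)$ or $Spin(7)$. Its Lie algebra $\mathfrak m$ consists of the skew derivations of the bracket that preserve $\mathfrak v$ and $\mathfrak z$.

Here are the consequences we need. Let $\mathfrak z_0\subset\mathfrak z$ have dimension $\min(2,\dim\mathfrak z)$, and let $\mathcal A$ be the real algebra generated by $1$ and the $J_z$ with $z\in\mathfrak z_0$. In the four cases $\mathcal A\cong\mathbb R,\mathbb C,\mathbb H,\mathbb H$. The dimension of $\mathfrak v$ over $\mathcal A$ is $n-1$, except that it is $2$ for $\mathbb O$.

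The group $M$ is transitive on orthonormal frames of length $\dim\mathfrak z_0$ in $\mathfrak z$. The pointwise stabiliser of $\mathfrak z_0$ is the full group of $\mathcal A$-linear isometries of $\mathfrak v$. For $\mathbb O$ this is the isomorphism $Spin(5)=Sp(2)$.

For $\mathbb F=\mathbb H$ and an orthonormal basis $\varepsilon_1,\varepsilon_2,\varepsilon_3$ of $\mathfrak z$, we have $J_{\varepsilon_1}J_{\varepsilon_2}=\pm J_{\varepsilon_3}$. For $\mathbb F=\mathbb O$ and $u\neq0$, the map $z\mapsto J_zu$ is a similarity of $\mathfrak z$ onto $u^\perp$. Hence
$$J_\beta u_1=g_1u_2-gu_1,\qquad J_\beta u_2=gu_2-g_2u_1,\qquad|\beta|^2=\Delta_u\qquad(\mathbb F=\mathbb O).\tag{3}$$
It follows in all four cases that
$$\beta=0\ \Longrightarrow\ \omega\equiv0.\tag{4}$$

**Lemma 6.** Along $\gamma$, the Killing fields are exactly those given by
$$\xi(\gamma(s))=ae+u(s)+z(s),\qquad(\nabla\xi)(\gamma(s))=\Lambda_{u'(s),\,z'(s)/2}+E,$$
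where $a\in\mathbb R$ and $E\in\mathfrak m$ are constant, $u''=u$ and $z''=4z$.

*Proof.* Write $\mathfrak g=\mathfrak m\oplus\mathfrak a\oplus\mathfrak n\oplus\bar{\mathfrak n}$, where $\bar{\mathfrak n}$ is the image of $\mathfrak n$ under the geodesic symmetry at $\gamma(0)$.

Elements of $\mathfrak n$ act as right-invariant fields, which commute with left-invariant ones. By (F1), their covariant derivative at $\gamma(0)$ has the form $\Lambda_{w,y}$. The geodesic symmetry gives the same for $\bar{\mathfrak n}$. For $\mathfrak a$ the derivative is zero.

The transvections along $\gamma$ realise parallel transport and preserve $\mathfrak a\oplus\mathfrak n\oplus\bar{\mathfrak n}$. So fields in this subspace have derivative of the form $\Lambda_{w,y}$ at every $\gamma(s)$. Evaluating on $e$ gives $w=u'$ and $2y=z'$. Elements of $\mathfrak m$ vanish on $\gamma$ and commute with the transvections, so they contribute a constant $E$.

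The equations for $u$ and $z$ are the Jacobi equations. A dimension count shows that all such data occur. ∎

## 3. Proof of Theorem 1

A state is a RE exactly when some Killing field satisfies $\xi(q_i)=v_i$ and
$$m_1\nabla_\xi\xi(q_1)=V'e,\qquad m_2\nabla_\xi\xi(q_2)=-V'e.$$
Since $\nabla\xi$ is skew, $\nabla_\xi\xi\perp\xi$. This forces (a), which we now assume.

The boundary values $u_i,z_i$ determine $u(s)$ and $z(s)$, so only $E$ remains free. The values $w_i,y_i$ of $u'$ and $z'/2$ at the two bodies satisfy
$$Sw_1=u_2-Cu_1,\quad Sw_2=Cu_2-u_1,\quad 2Sy_1=z_2/C-Dz_1,\quad 2Sy_2=Dz_2-z_1/C .$$
By Lemma 6, the three components of the equations of motion are
$$m_i\big(\langle w_i,u_i\rangle+2\langle y_i,z_i\rangle\big)=(-1)^iV',\qquad Eu_i+J_{y_i}u_i+J_{z_i}w_i=0,\qquad Ez_i=[w_i,u_i].\tag{5}$$
The first is (b). With $N=-SE$, the other two become
$$Nu_i=d_i,\qquad Nz_i=\beta\qquad(i=1,2),\tag{6}$$
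where
$$d_1=J_{z_1}u_2+J_{r_1}u_1,\quad d_2=-J_{z_2}u_1+J_{r_2}u_2,\quad r_1=Sy_1-Cz_1,\quad r_2=Sy_2+Cz_2 .$$
We must show that (6) has a solution $N\in\mathfrak m$ exactly when (c) and (d) hold.

We have $r_2-r_1=D(z_1+z_2)$ and $r_1+r_2=2C(z_2-z_1)$. The Clifford relations give $[u,J_zu]=|u|^2z$ and, for $y,z\in\mathfrak z$,
$$\langle[J_yu_1,u_2],z\rangle=-g\langle z,y\rangle+\omega(z,y),\qquad\langle[u_1,J_yu_2],z\rangle=g\langle z,y\rangle+\omega(z,y).$$
Therefore
$$\langle[d_1,u_2]+[u_1,d_2],z\rangle=-\langle Y,z\rangle+2C\,\omega(z,z_2-z_1).\tag{7}$$
Note that $\omega(z_i,z_2-z_1)=\eta$ for both $i$.

**Necessity.** If $N$ solves (6), then $\langle\beta,z_i\rangle=\langle Nz_i,z_i\rangle=0$, which is (c). Since $N$ is a derivation, the left side of (7) is $\langle N\beta,z\rangle$. At $z=z_i$ this equals $-\langle\beta,Nz_i\rangle=-|\beta|^2$, which gives (d).

**Sufficiency.** Assume (c) and (d).

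*Step 1: solve $N_1z_i=\beta$.* If $\beta=0$, put $\nu=0$. If $\beta\ne0$, choose $\nu\in\operatorname{span}(z_1,z_2)$ with $\langle\nu,z_1\rangle=\langle\nu,z_2\rangle=1$. This is possible if the $z_i$ are independent. If they are dependent, then $\eta=0$ and $\nu=Y/|\beta|^2$ works by (d). As $\nu\perp\beta$, the case $\beta\neq0$ requires $\dim\mathfrak z\ge3$.

Define
$$N_1u=\tfrac12J_\nu J_\beta u,\qquad N_1z=\langle\nu,z\rangle\beta-\langle\beta,z\rangle\nu .$$
This map is skew, and the Clifford relations give $N_1J_z-J_zN_1=J_{N_1z}$. So $N_1\in\mathfrak m$, with $N_1z_i=\beta$ and $N_1\beta=-|\beta|^2\nu$.

Choose $\mathfrak z_0$ as in §2, containing $z_1,z_2$ and orthogonal to $\beta$. Put $b_i=d_i-N_1u_i$. It suffices to find a skew $\mathcal A$-linear operator $N_0$ on $\mathfrak v$ with $N_0u_i=b_i$. Indeed, extended by zero on $\mathfrak z_0$ and suitably on its complement, such an operator lies in $\mathfrak m$ by §2. Then $N=N_0+N_1$ solves (6).

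*Step 2: locate the $b_i$.* Split $\mathcal A=\mathcal A^0\oplus\mathcal A^1$ into even and odd parts, so that $\mathcal A^1=\{J_z:z\in\mathfrak z_0\}$. Put $\mathcal U^j=\mathcal A^ju_1+\mathcal A^ju_2$. Since $\beta\perp\mathfrak z_0$, we have $\mathcal U^0\perp\mathcal U^1$.

Also $J_\beta u_i\in\mathcal U^0$. For $\mathbb H$ this holds because $J_\beta\in\mathcal A^0$, for $\mathbb O$ it follows from (3), and otherwise $\beta=0$. Hence $b_i\in\mathcal U^1$.

*Step 3: compatibility.* We claim that
$$\langle Tb_i,u_j\rangle+\langle Tu_i,b_j\rangle=0\qquad(T\in\mathcal A;\ i,j=1,2).\tag{8}$$
For even $T$ both terms vanish by Step 2. For $T=J_z$ with $z\in\mathfrak z_0$, the expression is antisymmetric in $i,j$. By (7), its value for $(i,j)=(1,2)$ is
$$\langle[b_1,u_2]+[u_1,b_2],z\rangle=-\langle Y,z\rangle+2C\,\omega(z,z_2-z_1)+|\beta|^2\langle\nu,z\rangle .$$
By (d) this vanishes at $z=z_1$ and $z=z_2$.

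It remains to consider a nonzero $z\in\mathfrak z_0$ orthogonal to both, in which case $z_1,z_2$ are dependent. Only the $\omega$ term survives. If $\beta=0$, it vanishes by (4). If $\beta\ne0$, then $\langle\nu,z_i\rangle=1$ forces $z_1=z_2$, and it vanishes again. This proves (8).

*Step 4: extension.* On $\mathcal U=\mathcal U^0\oplus\mathcal U^1$ put $N_0(\sum T_iu_i)=\sum T_ib_i$. Since $\mathcal A$ is closed under transposition, (8) gives
$$\Big\langle\sum T_ib_i,\sum T'_ju_j\Big\rangle=-\Big\langle\sum T_iu_i,\sum T'_jb_j\Big\rangle .$$
As $b_i\in\mathcal U$, this shows that $N_0$ is well defined and skew. It is $\mathcal A$-linear by construction. Extend it by zero on $\mathcal U^\perp$. ∎

## 4. Proof of Theorem 2

**Solving the equations.** Condition (b) says $g_i=(K_i+g)/C$. Since $CD=1+2S^2$, it gives
$$C(g_i-Dg)=K_i-2S^2g.\tag{9}$$

Suppose first that $z_1,z_2$ are dependent, so $\eta=0$. If $\beta=0$, then (d) says $Y=0$, and (9) gives families I and II. If $\beta\ne0$, we saw in §3 that $z_1=z_2\neq0$ and $\dim\mathfrak z\ge3$. Then (d) is the equation of family III with $h=|\beta|$.

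Suppose next that $z_1,z_2$ are independent. The equation $\langle Y,z_1\rangle=\langle Y,z_2\rangle$ means that
$$Y=\tau\big((\zeta_2-\zeta)z_1+(\zeta_1-\zeta)z_2\big)$$
for a unique $\tau$, that is, $g_i-Dg=\tau(\zeta_i-\zeta)$. By (9), this is equivalent to the first two equations of IV. Moreover $\langle Y,z_i\rangle=\tau\Delta_z$. Writing $\eta=\sigma\Delta_z$, condition (d) becomes
$$\tau=|\beta|^2/\Delta_z+2C\sigma.$$
Let $\varepsilon_1,\varepsilon_2$ be the Gram–Schmidt basis obtained from $z_1,z_2$. Then
$$h=\eta/\sqrt{\Delta_z}=\langle J_{\varepsilon_1}J_{\varepsilon_2}u_1,u_2\rangle.$$
For $\mathbb H$, condition (c) gives $|\beta|^2=h^2=\sigma^2\Delta_z$. For $\mathbb O$, (3) gives $|\beta|^2=\Delta_u$. These are the last equations of IV.

**Uniqueness.** The listed data are $M$-invariant. To see that they determine the $M$-orbit, choose an orthonormal frame of a subspace $\mathfrak z_0$ as follows.

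- In I take any frame, and in II take one with $\varepsilon_1=\varepsilon$.
- In III take $\varepsilon_1=z_1/|z_1|$, and define $\varepsilon_2$ by $J_{\varepsilon_2}u_1=-J_{\varepsilon_1}J_\beta u_1/|\beta|$. Such a vector exists by §2. It is a unit vector orthogonal to $\varepsilon_1$ and $\beta$, and $\langle J_{\varepsilon_1}J_{\varepsilon_2}u_1,u_2\rangle=|\beta|$.
- In IV take the Gram–Schmidt frame.

In each case the data determine the coordinates of $z_1,z_2$ in the frame. By (c) and (4), the Gram matrix of $u_1,u_2$ over $\mathcal A$ is $\mathcal G$, with $J_{\varepsilon_1}J_{\varepsilon_2}$ playing the role of $\mathrm i$ when $h\neq0$.

Given two RE with the same data, use $M$ to align their frames. An $\mathcal A$-linear isometry then aligns the pairs $(u_1,u_2)$, because they have the same Gram matrix.

**Existence.** The matrix $\mathcal G$ is the Gram matrix of two vectors of $\mathfrak v$ exactly when it is positive semidefinite of rank at most $\dim_{\mathcal A}\mathfrak v$. Such vectors have $\beta\perp\mathfrak z_0$, and $|\beta|=|h|$ if $\mathbb F\ne\mathbb O$. This settles every case except families I–III for $\mathbb O$.

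There we need $|\beta|=h$, which by (3) says $\det\mathcal G=0$. Conversely, given admissible data, take any $u_1,u_2\in\mathbb R^8$ with inner products $g_1,g_2,g$, and take the $z_i$ orthogonal to $\beta$.

**Dimensions.** The descriptions bound the dimensions of I, II, III, IV by $1,2,2,3$ respectively. When $h=0$,
$$C^2\det\mathcal G=K_1K_2+g(K_1+K_2)-S^2g^2.\tag{10}$$

*Real case.* Here $K_i=k_i>0$. So $g$ ranges over a nondegenerate compact interval if $n\ge3$, and over its two endpoints if $n=2$.

*Complex case.* For small positive $x_1,x_2$ we have $K_i>0$ and $0<2S^2g\le\max K_i$. By (10), $\mathcal G$ is positive definite, so the dimension is $2$ if $n\ge3$.

This also shows that $\det\mathcal G$ is a nonzero rational function on the branch $x_1+x_2\ne0$. On the other branch it is a nonconstant polynomial in $g$. So the dimension is at most $1$ if $n=2$. The path constructed in §5 shows that it equals $1$.

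*Quaternionic and octonionic cases.* The equations of IV have the solutions
$$\zeta=g=0,\quad\zeta_i=\frac{k_i}{C\tau+D},\quad g_i=\tau\zeta_i\quad(\tau>0),\qquad\text{with }\det\mathcal G=(\tau^2-\sigma^2)\zeta_1\zeta_2 .$$
Near these points the solution set is a smooth 3-manifold, since one can solve for $\zeta_1$. For $\mathbb H$ take $\sigma>0$, and for $\mathbb O$ take $\tau=1$, $\sigma=0$. Then $\mathcal G$ is positive definite. This gives dimension $3$ for $\mathbb HH^n$ with $n\ge3$ and for $\mathbb OH^2$.

For $\mathbb HH^2$, the determinant changes sign at $\sigma=-(2C+1)$, $\tau=2C+1$, where $g_i>0$. Its zero set locally separates a 3-manifold, so it has dimension at least $2$.

For the upper bound, view the solutions of IV as a hypersurface in $(\zeta_1,\zeta_2,\zeta,\sigma)$-space. If $m_1\ne m_2$, this is the graph of a rational function, and $\det\mathcal G$ is not identically zero on it. If $m_1=m_2$, it is the union of the hyperplanes $\zeta_1=\zeta_2$, $\sigma=-D$ and $\sigma=-1/C$. Each contains a point with $\zeta_1=\zeta_2=\zeta=0$, where the polynomial $\det\mathcal G$ equals $(D^2-1)k_1^2/(4S^4)\ne0$. So the dimension is exactly $2$. ∎

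## 5. Proof of Theorem 3

Every $X$ with $\mathbb F\ne\mathbb R$ contains a totally geodesic $\mathbb CH^2$. So let $X=\mathbb CH^2$, with $\mathfrak v=\mathbb C$, $\mathfrak z=\mathbb R\varepsilon$ and $J_\varepsilon=\mathrm i$. Relabel the bodies so that $k_1\le k_2$. We join a loxodromic RE to an elliptic one and examine the transition.

**A path of RE.** For $0\le t\le1$ and $\lambda,\rho\ge0$, put
$$u_1=\lambda,\quad u_2=\lambda t,\quad z_j=\rho p_j\varepsilon,\qquad p_1=1-Dt,\quad p_2=t(D-t).$$
Then $\beta=0$ and $Y=0$. Equations (6) are solved by $N=J_{tz_1+r_1}$ on $\mathfrak v$ and $N=0$ on $\mathfrak z$. We use this $N$ also when $\lambda=0$. The generator $\xi$ then depends continuously on $(t,\lambda,\rho)$.

Condition (b) reads $\lambda^2\alpha_j+\rho^2\delta_j=k_j$, where
$$\alpha_1=C-t,\qquad\alpha_2=Ct^2-t,\qquad\delta_j=Dp_j^2-p_1p_2/C .$$
Both $\alpha_1+\alpha_2$ and $\delta_1+\delta_2$ are positive. So a nonzero pair $(\lambda,\rho)$ can be rescaled, uniquely, to satisfy (b) exactly when
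$$\lambda^2\varphi(t)=\rho^2\chi(t),\qquad\varphi=k_2\alpha_1-k_1\alpha_2,\quad\chi=k_1\delta_2-k_2\delta_1 .$$

If $k_1<k_2$, then $\varphi>k_1C(1-t^2)\ge0$ on $[0,1]$. Also $\chi(0)<0$, $\chi(1/D)>0$ and $\chi(1)<0$. Let $(t_-,t_+)$ be the component of $\{\chi>0\}$ containing $1/D$. As $t$ runs over $[t_-,t_+]$ we obtain a path of RE, with $\lambda=0$ exactly at its ends. At the start $p_1,p_2>0$, and at the end $p_1<0<p_2$.

If $k_1=k_2$, fix $t=1$. Then $\varphi=\chi=0$ and $p_1<0<p_2$. Move $(\lambda,\rho)$ along the quarter ellipse defined by (b), from $\rho=0$ to $\lambda=0$.

**The start is loxodromic.** If $k_1<k_2$, then $\xi(\gamma(s))=x(s)\varepsilon$ with $x>0$ on $[0,\psi]$. By (5), $x'(0)<0<x'(\psi)$. At a zero of $x'$, Lemma 6 gives $\nabla_\xi\xi=0$ while $\xi\ne0$. The orbit of that point is therefore a geodesic. If $k_1=k_2$, then $z=0$, $E=0$ and $u'(\psi/2)=0$, so the same holds at the midpoint.

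**At the end $\xi$ has a nondegenerate zero.** Here $\xi(\gamma(s))=x(s)\varepsilon$ with
$$x(s)=y_0\sinh2(s-s_0),\qquad y_0>0,\quad 0<s_0<\psi.$$
At $\gamma(s_0)$ the operator $\nabla\xi$ is invertible on $\mathbb Re\oplus\mathfrak z$, and it acts on $\mathfrak v$ as the scalar $\mathrm iy_0+E$.

Suppose this scalar is zero. Let $\hat u$ solve $\hat u''=\hat u$ with $\hat u(0)=1$ and $\hat u(\psi)=t$. It is positive on $[0,\psi]$. By our choice of $N$, the second equation of (5) holds with $\hat u$ in place of $u$. It gives
$$x\hat u'=-y_0\big(\cosh2(s-s_0)-1\big)\hat u<0\qquad\text{at }s=0\text{ and }s=\psi .$$
Hence $\hat u'(0)>0>\hat u'(\psi)$, contradicting $\hat u''>0$.

**The transition is parabolic.** Having a nondegenerate zero is an open condition on $\xi$. So is being loxodromic, which means that $\operatorname{ad}\xi$ has an eigenvalue with nonzero real part. The two conditions are mutually exclusive. By connectedness, neither holds at some interior point of the path. At that point $u_1=\lambda\ne0$.

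Suppose this $\xi$ has a zero. Its derivative there is a nonzero singular element of $\mathfrak u(2)$, so $\xi$ is a rotation about a complex line $\mathcal L$. Then $\nabla_\xi\xi(q_1)=-\frac12\operatorname{grad}|\xi|^2$ is tangent to the perpendicular from $q_1$ to $\mathcal L$. Moreover $\xi(q_1)$ is tangent to the complex line containing that perpendicular. Since $\nabla_\xi\xi(q_1)$ is a nonzero multiple of $e$, we get $u_1=0$, a contradiction. So $\xi$ is parabolic. ∎

**Example.** For equal masses the path has $u_1=u_2$, $z_1=-z_2$ and $N=(2C-1)J_{z_2}$. At the midpoint, $\xi=u_1/\cosh(\psi/2)$, and $\nabla\xi$ acts on $\mathfrak v$ as $-2\tanh(\psi/2)J_{z_2}$. So the midpoint moves in a complex line, which has curvature $-4$, along a curve of geodesic curvature $2\sinh(\psi/2)|z_1|/|u_1|$. This curve is a horocycle, and the RE is parabolic, exactly when $|u_1|=|z_1|\sinh(\psi/2)$.

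## 6. Proof of Theorem 4

Here and in §7 we use the Dirichlet principle behind the energy–Casimir method:

**(L)** An isolated point of a common level set of finitely many continuous first integrals on the orbit space is stable.

Indeed, the orbit space is locally compact, and the sum of the squared deviations of the integrals is a Lyapunov function. For instability we use Chetaev's method.

### Coordinates

Move the origin of $\gamma$ to the centre that appears in [1, 3]. Thus $q_i=\gamma(s_i)$, where
$$s_2-s_1=\psi,\qquad m_1\sinh2s_1+m_2\sinh2s_2=0.$$
Then $\sum m_i\cosh2s_i=R$, and so
$$A=\sum m_i\cosh^2s_i,\quad B=\sum m_i\sinh^2s_i,\quad AB=m_1m_2S^2,\quad A'=B'=m_2\sinh2s_2=\frac{m_1m_2\sinh2\psi}R .$$
For an arbitrary state put
$$\Pi=\sum m_ia_i,\qquad P=\sum m_iu_i\cosh s_i,\qquad L=\sum m_iu_i\sinh s_i .$$
The Jacobi field through $u_1,u_2$ is $u(s)=(P/A)\cosh s+(L/B)\sinh s$, and
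$$H=\tfrac12\sum m_ia_i^2+\frac{|P|^2}{2A}+\frac{|L|^2}{2B}+V .$$

Adding the first equations of (5) for $i=1,2$ gives $\langle P,L\rangle=0$. So the RE are exactly the states with
$$a_i=0,\qquad\langle P,L\rangle=0,\qquad\Omega^2:=\frac{|P|^2}{A^2}+\frac{|L|^2}{B^2}=\frac{2V'}{A'} .\tag{11}$$
These are screw motions with $|P|/A=\Omega\cos\theta$ and $|L|/B=\Omega\sin\theta$.

### A global effective potential

In the hyperboloid model let $e_0=\gamma(0)$ and $e_1=\gamma'(0)$. The conserved momentum is
$$\sum m_i\,q_i\wedge v_i=\Pi\,e_0\wedge e_1+e_0\wedge P+e_1\wedge L .$$
Its Lorentz norm and that of its exterior square show that $\Pi^2+|P|^2-|L|^2$ and $|P\wedge L|^2$ are invariant first integrals. Define continuous first integrals $\alpha,\ell\ge0$ by
$$\alpha-\ell=\Pi^2+|P|^2-|L|^2,\qquad\alpha\ell=|P\wedge L|^2 .$$
Put $\delta=|L|^2-\ell$. Then $|P|^2=\alpha+\delta-\Pi^2$, and the second equation becomes
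$$\delta\,(\alpha+|L|^2)=\Pi^2|L|^2+\langle P,L\rangle^2 .\tag{12}$$
Hence $\delta\ge0$. (If $\alpha+|L|^2=0$, the first equation forces $\ell=0$, so $\delta=0$.)

We can now write $H=U+W$, where
$$U=V+\frac\alpha{2A}+\frac\ell{2B},\qquad 2W=\sum m_ia_i^2-\frac{\Pi^2}A+\delta\Big(\frac1A+\frac1B\Big).$$
Since $\Pi^2\le m\sum m_ia_i^2$ and $m<A$, the function $W$ is a positive definite form in $(a_1,a_2)$ plus a positive multiple of $\delta$. Thus $W\ge0$.

By (12), $W=0$ exactly when $a_i=0$ and $\langle P,L\rangle=0$. In that case $|P|^2=\alpha$ and $|L|^2=\ell$, so $(\psi,\alpha,\ell)$ determines the state up to congruence. For a RE, (11) shows that $U$ is the function in the theorem and that $U'(\psi_0)=0$.

### Stability

Suppose $\psi_0$ is a strict local minimum of $U$. Then the RE is a strict local minimum of $H$ on its level set of $(\alpha,\ell)$ in the orbit space. It is stable by (L).

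### Instability

The map $(q_1,q_2)\mapsto(\psi,(e_0,e_1))$ identifies configuration space with the product of $(0,\infty)$ and the unit tangent bundle of $X$. The group acts on the second factor only. So $\Pi,\alpha,\ell,\delta$ are functions on the cotangent bundle of the second factor.

The momentum conjugate to $\psi$ is $p=\sum m_is_i'(\psi)a_i$. Since $s_2'-s_1'=1$, the pair $(p,\Pi)$ is an invertible linear function of $(a_1,a_2)$. Hamilton's equation is $\dot p=-U'-\partial_\psi W$. By the structure of $W$, for $\psi$ in a fixed compact neighbourhood of $\psi_0$,
$$|\dot p+U'(\psi)|\le KW,\tag{13}$$
where $K$ depends only on that neighbourhood and the masses.

Suppose $\psi_0$ is not a strict local minimum. Under either hypothesis on $V$, one of two cases occurs.

1. On one side of $\psi_0$, the function $U$ strictly decreases and $|U'|$ strictly increases with distance from $\psi_0$. We treat the right side; the left is symmetric. Take initial states with $a_i=0$, with the vectors $P,L$ of the RE, and with separation $\psi_1\downarrow\psi_0$.
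2. $U$ is locally constant. Take the same initial states, but multiply $P$ and $L$ by a factor that decreases to $1$. The new effective potential is locally a constant plus a positive multiple of $\alpha/A+\ell/B$, whose derivative is negative.

Let $\tilde U$ be the effective potential of the initial state. In both cases there is an $\epsilon>0$, independent of that state and satisfying $4K\epsilon\le1$, such that
$$\tilde U'(s)<0,\qquad|\tilde U'(s)|\le2|\tilde U'(\bar s)|\qquad(\psi_1\le s\le\bar s\le\psi_0+\epsilon).$$

Initially $W=0$. So $0\le W=\tilde U(\psi_1)-\tilde U(\psi)$ along the solution, and $\psi$ cannot fall below $\psi_1$. While $\psi\le\psi_0+\epsilon$, we have $W\le2\epsilon|\tilde U'(\psi)|$. Then (13) gives $\dot p\ge\frac12|\tilde U'(\psi)|$, which is bounded below by a positive constant.

But energy conservation bounds $p$, and the solution exists, as long as $\psi$ stays in this interval. Hence $\psi$ reaches $\psi_0+\epsilon$. The initial states converge to the RE, so it is unstable.

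### The formulas

At $\psi_0$,
$$\frac{U''}{V'}=\frac{V''}{V'}-\frac{A''}{A'}+2A'\Big(\frac{\cos^2\theta}A+\frac{\sin^2\theta}B\Big).$$
Here $A''/A'=\tanh\psi+\kappa^2\coth\psi$, and the last term equals $2(1-\kappa\cos2\theta)\coth\psi$. This proves (1).

For the gravitational potential, $V''/V'=-2\coth\psi$. So $U''(\psi_0)$ is a negative multiple of the left side of (2). It remains to prove instability when $U''(\psi_0)=0$.

Write $U'=V'(1-\Phi)$ and use the coordinate $y=\log(A/B)>0$, which has $dy/d\psi<0$. We have
$$V'=\frac{m_1^2m_2^2}{AB},\qquad A'=\frac{\sqrt{m_1^2+m_2^2+2m_1m_2\cosh y}}{\sinh y}.$$
Therefore
$$\Phi=\frac{(\alpha e^{-y}+\ell e^{y})\sqrt{m_1^2+m_2^2+2m_1m_2\cosh y}}{2m_1^2m_2^2\sinh y}.$$
Sums of exponentials with nonnegative coefficients are log-convex, so $(\log\Phi)_{yy}\ge1/\sinh^2y>0$. If $U'=U''=0$ at $\psi_0$, then $\Phi=1$, $\Phi_y=0$ and $\Phi_{yy}>0$ there. Hence $U'''(\psi_0)\ne0$, and $\psi_0$ is not a local minimum. ∎

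## 7. Proof of Theorem 5

Every state lies in a totally geodesic $\mathbb FH^{\min(n,3)}$. Comparing Gram matrices shows that the orbit space and its flow are the same for all $n\ge3$. So assume $n\le3$. Then $r$ is the rank of the complexification of $\mathfrak g$.

We work in the quotient $\mathcal X$ of phase space by the identity component $G_0$. Passing to the further finite quotient preserves stability and dimension.

Let $\mu$ be the momentum map, with values in $\mathfrak g\cong\mathfrak g^*$. By Chevalley's theorem, the $G_0$-invariant polynomials on $\mathfrak g$ have $r$ algebraically independent generators. Composing them with $\mu$ gives a first integral $c$ with values in $\mathbb R^r$. The characteristic polynomial of $\operatorname{ad}\mu$ is a polynomial function of $c$.

**Step 1: $c$ is a submersion on a dense open set of states.** Choose $z_1,z_2$ spanning some $\mathfrak z_0$, and $u_1,u_2$ spanning $\mathfrak v$ over $\mathcal A$. An element of $\mathfrak m$ that annihilates these vectors is $\mathcal A$-linear, and hence zero. So the action is locally free at this state, and $\mu$ is a submersion there. Thus $c$ is a submersion at some nearby state. Analyticity gives the claim.

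**Step 2: compact sublevel sets.** Take a state with $a_i=0$, $z_i=0$, and $m_1u_1=-m_2u_2$ small and nonzero. It has $H<\sup V$. Its momentum is a nonzero element of the isotropy algebra of the midpoint, so $\operatorname{ad}\mu$ has a nonreal eigenvalue. Both properties are open. By Step 1 there are a closed ball $\mathcal B\subset\mathbb R^r$ and numbers $H_1<\sup V$ and $b_0>0$ such that:

- each value in $\mathcal B$ is taken by $c$ at a state with $H<H_1$;
- whenever $c\in\mathcal B$, the operator $\operatorname{ad}\mu$ has an eigenvalue with imaginary part at least $b_0$.

We claim that $\mathcal K=\{H\le H_1,\ c\in\mathcal B\}\subset\mathcal X$ is compact. On $\mathcal K$ the separation is bounded above, since $V(\psi)\le H_1$.

In the Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$ at $q_1$,
$$\mu=m_1v_1+m_2\exp(\psi\operatorname{ad}e)v_2,\qquad\mu_{\mathfrak k}=m_2\sinh(\psi\operatorname{ad}e)v_2=O(\psi|v_2|).$$
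For the standard positive inner product on $\mathfrak g$, the skew part of $\operatorname{ad}\mu$ is $\operatorname{ad}\mu_{\mathfrak k}$. Its norm bounds the imaginary parts of the eigenvalues of $\operatorname{ad}\mu$. So on $\mathcal K$ we have $|v_2|\ge b_1/\psi$ for some $b_1>0$, and
$$H_1\ge \frac{m_2b_1^2}{2\psi^2}+V(\psi).$$
The hypothesis on $V$ now bounds $\psi$ away from $0$. The velocities are then bounded as well, which proves the claim.

Consequently $H$ attains its minimum on $c^{-1}(b)$ for every $b\in\mathcal B$, and all minimisers lie in $\mathcal K$.

**Step 3: generic minimisers are isolated.** Let $\mathcal R\subset\mathcal X$ be the closed set of RE. Embed $\mathcal X$ in a Euclidean space using $\psi$ and homogeneous generators of the invariant polynomials in $(v_1,v_2)$. By Theorems 1 and 2, the substitution
$$(\psi,v_1,v_2)\mapsto\big(e^\psi,\ v_1/\sqrt{V'(\psi)},\ v_2/\sqrt{V'(\psi)}\big)$$
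turns $\mathcal R$ into a semialgebraic set of dimension $r$. So $\mathcal R$ has a finite smooth stratification in which the $r$-dimensional strata are open. The map $c$ is smooth on each stratum.

By Sard's theorem, choose $b_*$ in the interior of $\mathcal B$ that is a regular value of $c$ on phase space and on every stratum. The compact set $\mathcal R\cap\mathcal K\cap c^{-1}(b_*)$ then lies in the $r$-dimensional strata, and $c|_{\mathcal R}$ is a local diffeomorphism at each of its points. So this set is finite. Let $x_1(b),\dots,x_l(b)$ be the corresponding local inverses.

By compactness, for $b$ near $b_*$ every minimiser of $H$ on $c^{-1}(b)$ is a regular point of $c$. Lagrange multipliers give $dH=d\langle\mu,\xi\rangle$ there for some $\xi\in\mathfrak g$, so the minimiser is a RE. By compactness again, it is one of the $x_j(b)$. The minimisers are therefore isolated, and they are stable by (L).

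Finally, the finitely many closed sets
$$\{b:\ H(x_j(b))=\min_iH(x_i(b))\},\qquad j=1,\dots,l,$$
cover a small ball around $b_*$. One of them has nonempty interior. The image of that interior under $x_j$ is an $r$-dimensional manifold of stable RE. ∎
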